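\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[SHARP CONSTANTS FOR POINT DISTRIBUTIONS]{POINT DISTRIBUTIONS IN COMPACT METRIC SPACES:\\ SHARP CONSTANTS AND EXACT ASYMPTOTICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\def\dd{\mathrm{d}}
\def\Ee{\mathbb{E}}
\def\Rr{\mathbb{R}}
\def\Tt{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\AAA{\mathcal{A}}
\def\BBB{\mathcal{B}}
\def\CCC{\mathcal{C}}
\def\DDD{\mathcal{D}}
\def\EEE{\mathcal{E}}
\def\GGG{\mathcal{G}}
\def\KKK{\mathcal{K}}
\def\MMM{\mathcal{M}}
\def\NNN{\mathcal{N}}
\def\OOO{\mathcal{O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
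\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We study sums of distances and quadratic ball discrepancies of $N$-point distributions. For $d$-rectifiable spaces with $d\ge2$, we find the asymptotically best constants in Skriganov's bounds of order $N^{1-1/d}$ (Theorem~\ref{thm1.1}). His constant $d2^{d-1}$ for sums of distances is replaced by a number $A_d<2/3$, which is computed for $d=2,8,24$ (Theorem~\ref{thm1.2}).

On spheres and other homogeneous submanifolds, we obtain the second asymptotic term for sums of $\alpha$-th powers of distances, $0<\alpha<2$, in the form conjectured by Brauchart, Hardin and Saff (Theorem~\ref{thm1.3}).

On every closed Riemannian manifold, we obtain the exact asymptotics of the least discrepancy in balls with radii up to the injectivity radius (Theorem~\ref{thm1.4}). In a general rectifiable space, the normalized second term for sums of distances need not converge (Theorem~\ref{thm7.1}).
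\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\MMM$ is a compact space with a metric $\theta$ and a Borel probability measure $\mu$. A \textit{distribution} $\DDD_N$ is a collection of $N$ points of $\MMM$, identified with the sum of the unit masses at these points. Repetitions are allowed; see Remark~\ref{rmk2.1}. For a continuous symmetric kernel $k$, such as a metric $\rho$ or a power $\rho^\alpha$, we write
\begin{equation}
k[\DDD_N]=\sum_{x,y\in\DDD_N}k(x,y),\quad
\langle k\rangle=\iint k\,\dd\mu\,\dd\mu,\quad
\delta_N(k)=\langle k\rangle N^2-\sup_{\DDD_N}k[\DDD_N].
\label{eq1.1}
\end{equation}
Let $B_r(z)=\{x:\theta(x,z)\le r\}$, and let $\xi$ be a finite measure on the set $T$ of values of $\theta$. The \textit{quadratic discrepancy} and its least value are
\begin{equation}
\begin{gathered}
\lambda[\xi,\DDD_N]=\int_T\int_\MMM\big(\#(\DDD_N\cap B_r(z))-N\mu(B_r(z))\big)^2\,\dd\mu(z)\,\dd\xi(r),\\
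\lambda_N(\xi)=\inf_{\DDD_N}\lambda[\xi,\DDD_N].
\end{gathered}
\label{eq1.2}
\end{equation}
We denote the Euclidean norm by $\Vert\cdot\Vert$, and the Lebesgue measure of a set $U$ by $|U|$. We always assume that $d\ge2$ and $0<\alpha<2$.

\begin{definition}\label{def1.1}
The space $\MMM$ is \textit{$d$-rectifiable} if $\mu$ is the image of a probability measure $\nu$ on a compact set $\OOO\subset[0,1]^d$ under a Lipschitz map $f:\OOO\to\MMM$. If $g$ is the density of the absolutely continuous part of $\nu$, we put
\begin{equation}
L_\alpha=\Lip(f)^\alpha\int_\OOO g^{1-\alpha/d}\,\dd x.
\label{eq1.3}
\end{equation}
\end{definition}

By H\"older's inequality, $L_\alpha\le\Lip(f)^\alpha$. Definition~\ref{def1.1} is wider than the one in Skriganov's paper \cite{Sk1}, where $f$ is injective and $\nu$ is absolutely continuous. (Compactness of $\OOO$ is no restriction, since $f$ extends to the closure.) The main theorem of \cite{Sk1} concerns a metric $\rho$ and a measure $\xi$ such that
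\begin{gather}
\rho(x,y)\le c_0\theta(x,y),\quad x,y\in\MMM,\label{eq1.4}\\
\xi([a,b))\le c_0(\xi)(b-a),\quad a,b\in T,\ a\le b.\label{eq1.5}
\end{gather}
It states that, for all $N$,
\begin{equation}
\delta_N(\rho)\le d2^{d-1}c_0\Lip(f)N^{1-1/d},\quad
\lambda_N(\xi)\le d2^{d-3}c_0(\xi)\Lip(f)N^{1-1/d}.
\label{eq1.6}
\end{equation}
The exponent $1-1/d$ cannot be lowered. We determine the best constants in \eqref{eq1.6} for large $N$, and we show that on manifolds the bounds can be turned into asymptotic formulas. The constants come from the following extremal problem.

\begin{definition}\label{def1.2}
A \textit{cell} is a random distribution $Y$ of $n$ points in a parallelepiped $\Pi\subset\Rr^d$ of volume $n$, such that the expected number of points in any Borel set $U\subset\Pi$ is $|U|$. For a continuous even function $p\ge0$ on $\Rr^d$, homogeneous of degree $\alpha$, we put
\begin{equation}
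e(Y,p)=\frac1n\bigg(\iint_{\Pi\times\Pi}p(x-y)\,\dd x\,\dd y-\Ee\sum_{x,y\in Y}p(x-y)\bigg),\quad
A(p)=\inf_Ye(Y,p),
\label{eq1.7}
\end{equation}
where the infimum runs over cells of all sizes and shapes. We write $A_{d,\alpha}=A(\Vert\cdot\Vert^\alpha)$ and $A_d=A_{d,1}$.
\end{definition}

Let $\gamma_d=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$ be the mean value of $|u_1|$ on the unit sphere of $\Rr^d$. It satisfies $\sqrt{2/(\pi d)}\le\gamma_d\le1/\sqrt d$. Our main result is as follows.

\begin{theorem}\label{thm1.1}
Let $\MMM$ be $d$-rectifiable.
\begin{itemize}
\item[(i)] If a metric $\rho$ satisfies \eqref{eq1.4}, then
\begin{equation}
\limsup_{N\to\infty}\frac{\delta_N(\rho^\alpha)}{N^{1-\alpha/d}}\le A_{d,\alpha}\,c_0^\alpha L_\alpha.
\label{eq1.8}
\end{equation}
\item[(ii)] If a measure $\xi$ satisfies \eqref{eq1.5}, then
\begin{equation}
\limsup_{N\to\infty}\frac{\lambda_N(\xi)}{N^{1-1/d}}\le\frac12\gamma_dA_d\,c_0(\xi)L_1.
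\label{eq1.9}
\end{equation}
\end{itemize}
For no $d$ and $\alpha$ can $A_{d,\alpha}$ in \eqref{eq1.8}, or $\frac12\gamma_dA_d$ in \eqref{eq1.9}, be replaced by a smaller number.
\end{theorem}

For a lattice $\Lambda$, let $\zeta_\Lambda(s)$ be the analytic continuation of $\sum_{v\in\Lambda\setminus\{0\}}\Vert v\Vert^{-s}$. Let $\Lambda_2$, $\Lambda_8$ and $\Lambda_{24}$ be the triangular, $E_8$ and Leech lattices, scaled to covolume one.

\begin{theorem}\label{thm1.2}
We have $A_{d,\alpha}>0$, and
\begin{equation}
\frac{d}{\pi(d+1)}\le A_d<\frac23.
\label{eq1.10}
\end{equation}
If $d=2$, $8$ or $24$, then $A_{d,\alpha}=-\zeta_{\Lambda_d}(-\alpha)$. In particular, $A_2=0.2252\ldots$
\end{theorem}

The explicit values rest on the universal optimality of these lattices. For $d=8,24$ this is due to Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}, and for $d=2$ it is the main result of the recent preprint \cite{OAI}. These results are used only for the explicit values.

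Thus, for large $N$, the factors $d2^{d-1}$ and $d2^{d-3}$ in \eqref{eq1.6} can be replaced by $2/3$ and $1/(3\sqrt d)$. The restriction to large $N$ is necessary, since $\delta_1(\rho)=\langle\rho\rangle$ is of order $\sqrt d$ for the Euclidean unit cube.

The sharpness assertion in Theorem~\ref{thm1.1} follows from the next two theorems. Manifolds are assumed smooth and of dimension $d$; a closed manifold is compact and has no boundary. The volume element is $\dd x$, the total volume is $V$, and $\dd\mu=V^{-1}\dd x$.

\begin{theorem}\label{thm1.3}
Let $\MMM$ be a closed submanifold of a Euclidean space, and let $\tau$ be the Euclidean metric. Suppose that a group of Euclidean isometries acts transitively on $\MMM$. Then
\begin{equation}
\sup_{\DDD_N}\sum_{x,y\in\DDD_N}\tau(x,y)^\alpha=\langle\tau^\alpha\rangle N^2-\big(A_{d,\alpha}V^{\alpha/d}+o(1)\big)N^{1-\alpha/d}.
\label{eq1.11}
\end{equation}
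\end{theorem}

Now let $\MMM$ be a connected closed Riemannian manifold with geodesic metric $\theta$ and injectivity radius $r_0$. Let $\dd\xi=w(r)\,\dd r$, with $w\ge0$ integrable. On the tangent space at $x$ we consider the seminorm
\begin{equation}
p_x(v)=\frac12\int_\MMM w(\theta(x,z))\,\big|\langle v,\nabla_x\theta(x,z)\rangle\big|\,\dd\mu(z).
\label{eq1.12}
\end{equation}
The number $A(p_x)$ is defined by means of any orthonormal basis. Let $\GGG(\xi)$ be the set of continuous probability densities $g$ such that $\int_{B_r(z)}g\,\dd x=\mu(B_r(z))$ for $\xi\times\mu$-almost all $(r,z)$. It contains the constant $V^{-1}$. We put
\begin{equation}
C(\xi)=\inf_{g\in\GGG(\xi)}\int_\MMM A(p_x)\,g(x)^{1-1/d}\,\dd x.
\label{eq1.13}
\end{equation}

\begin{theorem}\label{thm1.4}
In this setting, the following hold.
\begin{itemize}
\item[(i)] We always have $\limsup N^{1/d-1}\lambda_N(\xi)\le C(\xi)<\infty$.
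\item[(ii)] If $\xi\ne0$ is concentrated on $[0,r_0]$, then $C(\xi)>0$ and
\begin{equation}
\lambda_N(\xi)=(C(\xi)+o(1))N^{1-1/d}.
\label{eq1.14}
\end{equation}
If, in addition, $0\in\supp\xi$ or $\MMM$ is real-analytic, then $\GGG(\xi)=\{V^{-1}\}$ and $C(\xi)=V^{1/d}\int_\MMM A(p_x)\,\dd\mu(x)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1.1}
Let $\MMM$ and $\dd\xi=w(r)\,\dd r$ be as above.
\begin{itemize}
\item[(i)] If $\xi([0,r_0])>0$, then $\lambda_N(\xi)\asymp N^{1-1/d}$ as $N\to\infty$.
\item[(ii)] If $\xi([0,r_0])=0$ and $\MMM$ is a symmetric space, for instance a flat torus, then $\lambda_N(\xi)=o(N^{1-1/d})$.
\item[(iii)] If $\MMM$ is two-point homogeneous, then for every $w$ and any $x\in\MMM$,
\begin{equation}
\lim_{N\to\infty}\frac{\lambda_N(\xi)}{N^{1-1/d}}=\frac12\gamma_dA_dV^{1/d}\int_\MMM w(\theta(x,z))\,\dd\mu(z).
\label{eq1.15}
\end{equation}
\end{itemize}
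\end{corollary}

Let us compare these results with earlier work. For the spheres $S^d$, the order of $\delta_N(\tau)$ was found by Alexander \cite{Al}, Stolarsky \cite{St} and Beck \cite{Be}, and that of $\delta_N(\tau^\alpha)$ by Wagner \cite{Wa}. Beltr\'an, Giannitsi, Hardin and Matzke \cite{BGHM} recently extended these two-sided bounds to the submanifolds of Theorem~\ref{thm1.3}. Two-sided bounds for a related quantity, the energy distance, are given in \cite{CFFM}.

Brauchart, Hardin and Saff \cite{BHS} conjectured an expansion of the type \eqref{eq1.11} for Riesz $s$-energies on $S^d$, with lattice values of the constant for $d=2,4,8,24$. Theorems~\ref{thm1.2} and~\ref{thm1.3} establish the expansion for $-2<s<0$ in every dimension $d\ge2$, and the values for $d=2,8,24$. For the spherical cap discrepancy on $S^2$, that is, for $w(r)=\sin r$, formula \eqref{eq1.15} gives
\[
\lambda_N(\xi)^{1/2}=(0.4467\ldots+o(1))N^{1/4},
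\]
as conjectured by Brauchart \cite{Br}. Bilyk and Brauchart \cite{BB} had proved a lower bound within $3\%$ of this constant.

For ball discrepancies, upper bounds of order $N^{1-1/d}$ on Riemannian manifolds are also given in \cite{BCCGT,Sk3}, and matching lower bounds on two-point homogeneous spaces in \cite{Sk2}. We are not aware of an earlier lower bound of this order on a general Riemannian manifold.

Some questions are left open. We do not know whether \eqref{eq1.14} remains true when $\xi$ charges radii on both sides of $r_0$; in that case we prove the upper bound with $C(\xi)$, and the lower bound with the constant of the restriction of $\xi$ to $[0,r_0]$. We do not evaluate $A_{d,\alpha}$ in other dimensions, and we give no rates for the terms $o(1)$.

The upper bounds are proved by averaging, as in \cite{Al,St,Sk1}, but with whole cells in place of single random points. The lower bounds are proved by manufacturing a cell from an arbitrary distribution. Both steps use a decomposition of measures due to Chevallier \cite{Ch}. The integral \eqref{eq1.3} and the localization scheme are modelled on Zador's theorem in quantization theory \cite{GL}. The constant $A_{d,\alpha}$ is an analogue of the energy of the uniform electron gas. For singular Riesz kernels, related next-order results are proved in \cite{PS,CP,LLS}, and the random translation in Lemma~\ref{lem4.2} is akin to the floating crystal of \cite{LLS}.

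In Section~\ref{sec2}, we collect the facts on random distributions and on the functional $A$. In Section~\ref{sec3}, we prove the bounds \eqref{eq1.8} and \eqref{eq1.9}.

In Section~\ref{sec4}, we prove a general lower bound on manifolds (Theorem~\ref{thm4.1}). It is applied to sums of distances in Section~\ref{sec5} and to discrepancies in Section~\ref{sec6}, where the proof of Theorem~\ref{thm1.1} is completed.

In Section~\ref{sec7}, we show that the upper limit in \eqref{eq1.8} need not be a limit.

\section{Energies of random distributions}\label{sec2}

All kernels $k$ below vanish on the diagonal. For a signed measure $\sigma$ of total mass zero, we write
\[
E_k(\sigma)=-\iint k(x,y)\,\dd\sigma(x)\,\dd\sigma(y).
\]
Put $W(t)=\xi([t,\infty))$. The symmetric difference pseudometric of \cite{Sk1} is
\begin{equation}
\begin{aligned}
\theta^\Delta(x,y)&=\frac12\int_T\mu(B_r(x)\triangle B_r(y))\,\dd\xi(r)\\
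&=\frac12\int_\MMM|W(\theta(x,z))-W(\theta(y,z))|\,\dd\mu(z).
\end{aligned}
\label{eq2.1}
\end{equation}
Since $2\mu(B\cap B')=\mu(B)+\mu(B')-\mu(B\triangle B')$, expanding the square gives the following form of Stolarsky's invariance principle:
\begin{equation}
\int_T\int_\MMM\sigma(B_r(z))^2\,\dd\mu(z)\,\dd\xi(r)=E_{\theta^\Delta}(\sigma).
\label{eq2.2}
\end{equation}

Let $X$ be a random distribution with a non-random number of points, and let $\omega=\Ee X$ be its mean measure. We put
\begin{equation}
\EEE_k(X)=\Ee E_k(X-\omega)=\iint k\,\dd\omega\,\dd\omega-\Ee\,k[X].
\label{eq2.3}
\end{equation}
This is a variance with respect to the quadratic form $E_k$. In particular, it is additive over unions of independent distributions. If $\Ee X=N\mu$, then \eqref{eq2.2} and \eqref{eq2.3} give
\begin{equation}
\delta_N(k)\le\EEE_k(X),\qquad\lambda_N(\xi)\le\EEE_{\theta^\Delta}(X).
\label{eq2.4}
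\end{equation}

The next lemma uses the greedy decomposition from \cite{Ch}. The essential point is that $\omega$ is arbitrary.

\begin{lemma}\label{lem2.1}
Suppose that, for each $j\ge1$, the space $\MMM$ is split into at most $j$ Borel sets of diameter at most $t_j$. Let $k\le\theta^\alpha$, and let $\omega\ge0$ be a measure of integer mass $n$. Then there is a random distribution $X$ of $n$ points, whose law depends measurably on $\omega$, such that
\[
\Ee X=\omega,\qquad\EEE_k(X)\le\sum_{j=1}^nt_j^\alpha.
\]
For a subset of a cube of side $\ell$ in $\Rr^d$, the bound can be taken to be $C_{d,\alpha}\ell^\alpha n^{1-\alpha/d}$.
\end{lemma}

\begin{proof}
Some set of the $n$-th partition has $\omega$-measure at least $1$. Let $\omega_n$ be the normalized restriction of $\omega$ to the first such set. Then $\omega-\omega_n$ is a non-negative measure of mass $n-1$. By induction, $\omega=\omega_1+\dots+\omega_n$, where $\omega_j$ is a probability measure on a set of diameter at most $t_j$. Choose independent points with laws $\omega_1,\dots,\omega_n$. The $j$-th point contributes $\iint k\,\dd\omega_j\,\dd\omega_j\le t_j^\alpha$ to $\EEE_k(X)$. For a cube we can take $t_j=2\sqrt d\,\ell j^{-1/d}$, and $\alpha<d$.
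\end{proof}

\begin{remark}\label{rmk2.1}
Lemma~\ref{lem2.1} and \eqref{eq2.4} give the order $N^{1-1/d}$ in \eqref{eq1.6} for all $N$ and all $\mu$, under the sole assumption $t_j=O(j^{-1/d})$. Note also that a random distribution with mean $N\mu$ lies in $\supp\mu$. If $\mu$ has no atoms, then $\supp\mu$ has no isolated points, and coinciding points can be separated by an arbitrarily small move. Our results then hold for $N$-point subsets as well.
\end{remark}

We regard a function $p$ as in Definition~\ref{def1.2} as the kernel $p(x-y)$, so that $e(Y,p)=\EEE_p(Y)/n$. We say that $p$ has \textit{symbol} $\Psi$ if
\[
p(v)=\int_{\Rr^d}(1-\cos2\pi\eta\cdot v)\,\Psi(\eta)\,\dd\eta,
\]
where $\Psi\ge0$ is even, continuous away from $0$, and homogeneous of degree $-d-\alpha$. In this case, for compactly supported $\sigma$ of mass zero,
\begin{equation}
E_p(\sigma)=\int_{\Rr^d}|\widehat\sigma(\eta)|^2\Psi(\eta)\,\dd\eta,\qquad
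\widehat\sigma(\eta)=\int e^{-2\pi i\eta\cdot x}\,\dd\sigma(x).
\label{eq2.5}
\end{equation}
The function $\Vert v\Vert^\alpha$ has symbol $c_{d,\alpha}\Vert\eta\Vert^{-d-\alpha}$, where
\begin{equation}
c_{d,\alpha}=c_\alpha\pi^{-(d+\alpha)/2}\,\Gamma\Big(\frac{d+\alpha}2\Big),\qquad
c_\alpha=\frac{\alpha}{2\pi^{\alpha/2}\,\Gamma(1-\alpha/2)}.
\label{eq2.6}
\end{equation}

\begin{lemma}\label{lem2.2}
The functional $A$ has the following properties.
\begin{itemize}
\item[(i)] $A(tp)=tA(p)$ for $t>0$, and $A(p\circ S)=A(p)$ for linear maps $S$ with $|\det S|=1$.
\item[(ii)] If $Y$ is a random distribution of $n$ points whose mean is uniform on a cube $U$, then $\EEE_p(Y)\ge A(p)n^{1-\alpha/d}|U|^{\alpha/d}$.
\item[(iii)] If $p$ and $p'$ have symbols $\Psi\le\Psi'$, then $0\le A(p)\le A(p')$.
\item[(iv)] $A(p)\le\overline p\,A_{d,\alpha}$, where $\overline p$ is the mean value of $p$ on the unit sphere.
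\end{itemize}
\end{lemma}

\begin{proof}
If $Y$ is a cell, then so is $SY$, and $e(SY,p)=e(Y,p\circ S)$. This gives (i). For (ii), dilate $U$ to volume $n$. Statement (iii) follows from \eqref{eq2.5}. Finally, $e(Y,p)$ is linear in $p$, so the average of $e(SY,p)$ over all rotations $S$ equals $\overline p\,e(Y,\Vert\cdot\Vert^\alpha)$. This gives (iv).
\end{proof}

\section{Construction of distributions in rectifiable spaces}\label{sec3}

Let $\rho$ be a pseudometric on a compact set $\OOO\subset\Rr^d$, with $\rho(x,y)\le L\Vert x-y\Vert$. Kirchheim's theorem on metric differentials \cite{Ki} states that for almost every $x\in\OOO$ there is a seminorm $q_x\le L\Vert\cdot\Vert$, measurable in $x$, such that
\begin{equation}
\rho(y,y')=q_x(y-y')+o(\Vert y-x\Vert+\Vert y'-x\Vert)\quad\text{as }y,y'\to x\text{ in }\OOO.
\label{eq3.1}
\end{equation}
(The theorem is applied after embedding $(\OOO,\rho)$ in $\ell^\infty$ and extending the embedding to an $L$-Lipschitz map on $\Rr^d$.) We write $A^+=\max\{A,0\}$.

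\begin{theorem}\label{thm3.1}
Let $\nu$ be a probability measure on $\OOO$ whose absolutely continuous part has density $g$. There are random distributions $X_N$ of $N$ points with $\Ee X_N=N\nu$ and
\begin{equation}
\limsup_{N\to\infty}N^{\alpha/d-1}\EEE_{\rho^\alpha}(X_N)\le\int_\OOO A^+(q_x^\alpha)\,g(x)^{1-\alpha/d}\,\dd x.
\label{eq3.2}
\end{equation}
\end{theorem}

\begin{proof}
Put $k=\rho^\alpha$ and $p_x=q_x^\alpha$, and fix $0<\eps<1$. It suffices to prove \eqref{eq3.2} up to an error that tends to zero with $\eps$, and then to pass to a diagonal sequence.

\textit{Choice of cells.} Each $e(Y,p)$ is continuous in $p$ for the uniform norm on the unit sphere. By separability, one countable family of cells gives the infimum in \eqref{eq1.7} for all $p$. Hence $A^+(p_x)$ is measurable, and it is bounded by Lemma~\ref{lem2.2}(iv). Up to a null set, $\{g>0\}$ splits into countably many measurable sets, on the $m$-th of which
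\begin{equation}
e(Y_m,p_x)\le A^+(p_x)+\eps,\qquad(1+\eps)a_m\le g(x)\le(1+2\eps)a_m.
\label{eq3.3}
\end{equation}
Here $a_m>0$ is a constant, and $Y_m$ is a cell of $n_m$ points in a parallelepiped $\Pi_m$. By Egorov's theorem, we can choose compact subsets $K_m$ of finitely many of these sets, so that \eqref{eq3.1} holds uniformly for $x\in K_m$ and the integral of $g$ outside $\bigcup K_m$ is less than $\eps$.

\textit{Tiles.} Put $h_m=(Na_m)^{-1/d}$, and tile $\Rr^d$ by translates $P$ of $h_m\Pi_m$. Thus $Na_m|P|=n_m$. As $K_m$ is compact, the tiles meeting $K_m$ have total volume $|K_m|+o(1)$. Call a tile \textit{good} if $|P\setminus K_m|\le\eps_N|P|$, where $\eps_N\to0$. If $\eps_N$ decreases slowly enough, the tiles that meet $K_m$ and are not good have total volume $o(1)$.

In each good tile, place an independent translated copy of $h_mY_m$. Replace every point that falls outside $K_m$ by an independent uniform point of $P\cap K_m$, and call the result $Y_P$. Its mean $\omega_P$ is uniform on $P\cap K_m$, with density between $Na_m$ and $Na_m/(1-\eps_N)$. By \eqref{eq3.3}, we have $\sum_P\omega_P\le Ng\,\dd x$ for large $N$, where the sum runs over the good tiles for all $m$.

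A replacement occurs in a given tile with probability at most $n_m\eps_N$. Also, $k(y,y')=p_x(y-y')+o(h_m^\alpha)$ uniformly for $x,y,y'\in P\cap K_m$. Since $n_m$ is fixed, \eqref{eq2.3} shows that, for every $x\in P\cap K_m$,
\[
\EEE_k(Y_P)=h_m^\alpha n_m\big(e(Y_m,p_x)+o(1)\big)\le(Na_m)^{1-\alpha/d}|P|\big(A^+(p_x)+\eps+o(1)\big).
\]
Averaging over $x\in P\cap K_m$ and summing, we obtain
\begin{equation}
\sum_P\EEE_k(Y_P)\le N^{1-\alpha/d}\bigg(\int_\OOO(A^+(p_x)+\eps)\,g^{1-\alpha/d}\,\dd x+o(1)\bigg).
\label{eq3.4}
\end{equation}

\textit{The remainder.} The measure $N\nu-\sum_P\omega_P$ is non-negative and has integer mass. Its absolutely continuous part has mass at most $(3\eps+o(1))N$. Choose a compact null set $K_0$ carrying all but $\eps$ of the singular part of $\nu$. We split the remainder as $\omega'+\omega''$, where $\omega'$ is a multiple of $\nu|_{K_0}$ of mass $\lfloor N\nu(K_0)\rfloor$. Then $\omega''\ge0$ has integer mass, at most $5\eps N$ for large $N$.

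Apply Lemma~\ref{lem2.1} to $\omega'$ and to $\omega''$. The set $K_0$ meets only $o(h^{-d})$ cubes of a grid of mesh $h$, so for $K_0$ we can take $t_j=o(j^{-1/d})$. The two resulting distributions therefore have energies $o(N^{1-\alpha/d})$ and at most $C(\eps N)^{1-\alpha/d}$, with $C$ independent of $\eps$. Their independent union with all the $Y_P$ has mean $N\nu$, and \eqref{eq3.2} follows from \eqref{eq3.4}.
\end{proof}

\begin{remark}\label{rmk3.1}
A Riemannian manifold has charts in which $\dd x$ is the Lebesgue measure: replace the first coordinate by the integral of the volume density along it. We use only such charts. Cut a closed manifold into finitely many pieces lying in charts, and place the closures of their images far apart in $\Rr^d$. This gives a Lipschitz parametrization. Hence Theorem~\ref{thm3.1} also holds on closed manifolds, for Lipschitz pseudometrics $\rho$ and measures $\nu=g\,\dd x$. By Lemma~\ref{lem2.2}(i), the integrand in \eqref{eq3.2} does not depend on the chart.
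\end{remark}

\begin{proof}[Proof of \eqref{eq1.8} and \eqref{eq1.9}]
For \eqref{eq1.8}, apply Theorem~\ref{thm3.1} to the pseudometric $\rho(f(x),f(y))$. Here $q_x\le c_0\Lip(f)\Vert\cdot\Vert$, so Lemma~\ref{lem2.2}(iv) gives $A^+(q_x^\alpha)\le A_{d,\alpha}(c_0\Lip(f))^\alpha$. The distribution $f(X_N)$ has mean $N\mu$, and \eqref{eq2.4} gives \eqref{eq1.8}.

For \eqref{eq1.9}, put $\varphi_z(x)=W(\theta(f(x),z))$. By \eqref{eq1.5}, these functions are $L$-Lipschitz with $L=c_0(\xi)\Lip(f)$. Extend them to $\Rr^d$ by the formula $\min_{y\in\OOO}(\varphi_z(y)+L\Vert x-y\Vert)$. By the theorems of Rademacher and Fubini, for almost every $x$ the gradient $\nabla\varphi_z(x)$ exists for $\mu$-almost every $z$. By \eqref{eq2.1} and dominated convergence, the pseudometric $\theta^\Delta(f(x),f(y))$ then satisfies \eqref{eq3.1} with
\[
q_x(v)=\frac12\int_\MMM|v\cdot\nabla\varphi_z(x)|\,\dd\mu(z).
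\]
The mean value of $q_x$ on the unit sphere is at most $\frac12\gamma_dL$. Now \eqref{eq1.9} follows from Theorem~\ref{thm3.1}, Lemma~\ref{lem2.2}(iv) and \eqref{eq2.4}.
\end{proof}

\section{Lower bounds on closed manifolds}\label{sec4}

Let $\MMM$ be a closed Riemannian manifold. We identify a function $g$ with the measure $g\,\dd x$, and denote the Sobolev spaces by $H^t$. Put $s=(d+\alpha)/2$ and
\[
H_0=\{u\in H^{-s}:\langle u,1\rangle=0\}.
\]
Since $s>d/2$, finite measures embed continuously in $H^{-s}$. We use the standard calculus of pseudodifferential operators \cite{Ho}, with the Fourier transform normalized as in \eqref{eq2.5}.

\begin{definition}\label{def4.1}
A real symmetric operator $\KKK$ is \textit{admissible} if the following hold.
\begin{itemize}
\item[(i)] $\KKK=\AAA+\CCC$, where $\AAA$ is a classical pseudodifferential operator of order $-2s$ with an even, strictly positive principal symbol $\Psi_x(\eta)$, and $\CCC:H^t\to H^{t+2s}$ is compact for every $t$.
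\item[(ii)] The form $Q(u)=\langle\KKK u,u\rangle$ is non-negative on $H_0$.
\end{itemize}
\end{definition}

For an admissible operator, let $p_x$ be the function with symbol $\Psi_x$. By Lemma~\ref{lem2.2}(i) and~(iii), $A(p_x)$ is continuous in $x$. Put $\NNN=\{u\in H_0:Q(u)=0\}$. By the Cauchy--Schwarz inequality, $\langle\KKK u,v\rangle=0$ for $u\in\NNN$ and $v\in H_0$.

\begin{lemma}\label{lem4.1}
The space $\NNN$ is finite-dimensional and consists of smooth functions. On its orthogonal complement in $H_0$, we have $Q(u)\ge c\Vert u\Vert_{H^{-s}}^2$ with $c>0$.
\end{lemma}

\begin{proof}
The space $\NNN$ lies in the kernel of $\KKK'u=\KKK u-\int\KKK u\,\dd\mu$. The operator $\KKK':H^t\to H^{t+2s}$ is a compact perturbation of the elliptic operator $\AAA$. Hence it is Fredholm, with index independent of $t$. As $t$ grows, the dimension of its kernel cannot increase and that of its cokernel cannot decrease. Both are therefore constant, and the kernel consists of smooth functions.

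Suppose that unit vectors $u_n$ in the complement satisfy $Q(u_n)\to0$. Any weak limit point $u$ has $Q(u)=0$ by lower semicontinuity, and so $u=0$. Thus $u_n\to0$ weakly. G\aa rding's inequality for $\AAA$ and the compactness of $\CCC$ now give $\liminf Q(u_n)>0$, a contradiction.
\end{proof}

It follows that $\GGG=\{g\in V^{-1}+\NNN:g\ge0\}$ is a compact set of smooth probability densities.

\begin{theorem}\label{thm4.1}
If $\KKK$ is admissible, then for arbitrary distributions $\DDD_N$, with $N\to\infty$ along any sequence,
\begin{equation}
\liminf N^{\alpha/d-1}Q(\DDD_N-N\mu)\ge\min_{g\in\GGG}\int_\MMM A(p_x)\,g(x)^{1-\alpha/d}\,\dd x.
\label{eq4.1}
\end{equation}
\end{theorem}

The main step is the following local statement. We write $b_N=N^{(1-\alpha/d)/2}$ and note that $b_N=o(N)$.

\begin{lemma}\label{lem4.2}
Let $p$ have symbol $\Psi$. Let $U\subset\Rr^d$ be an open cube, and let $\chi\in C_c^\infty(U)$ satisfy $0\le\chi\le1$ and $\chi=1$ on an open set $U'$. Let $X_N$ be finite distributions in $U$, and let bounded continuous functions $g_N$ converge uniformly on $U$ to $g\ge0$. Suppose that
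\[
v_N=b_N^{-1}\chi\,(X_N-Ng_N\,\dd x)\to0\quad\text{weakly in }H^{-s}(\Rr^d).
\]
If $m>\sup g$ and $m|U|-\int_{U'}g\,\dd x\le\kappa|U|$, then
\begin{equation}
\liminf\int_{\Vert\eta\Vert\ge1}|\widehat v_N|^2\,\Psi\,\dd\eta\ge\big(A(p)m^{1-\alpha/d}-C\kappa^{1-\alpha/d}\big)|U|,
\label{eq4.2}
\end{equation}
where $C$ depends only on $d$, $\alpha$ and an upper bound for $p$ on the unit sphere.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(U)$ with integral $1$. Put $\sigma_N=b_N(v_N-\widehat v_N(0)\phi)$, a signed measure of mass zero. We have $\widehat v_N(0)\to0$. Moreover, $b_N^{-1}\nabla\widehat\sigma_N\to0$ uniformly for $\Vert\eta\Vert\le1$, because the measures $b_N^{-1}\sigma_N$ have a common compact support and tend weakly to zero in $H^{-s}$. Since $\Vert\eta\Vert^2\Psi(\eta)$ is integrable near $0$, formula \eqref{eq2.5} gives
\begin{equation}
b_N^{-2}E_p(\sigma_N)=\int_{\Vert\eta\Vert\ge1}|\widehat v_N|^2\,\Psi\,\dd\eta+o(1).
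\label{eq4.3}
\end{equation}

Let $h$ be a random vector with a fixed smooth density $\varphi$. We take $\supp\varphi$ so close to $0$ that the translates by $h$ of $\supp\chi$ and $\supp\phi$ stay in $U$. Denote translation by $h$ by a superscript. The mean $\Ee\sigma_N^h=\varphi*\sigma_N$ is a smooth function supported in $U$, and it is uniformly $O(b_N)$. Put $n=\lceil Nm|U|\rceil$, and consider the random measure
\[
\omega=\frac n{|U|}\Leb|_U+\sigma_N^h-\varphi*\sigma_N.
\]
It has mass $n$, and its mean is uniform on $U$. It is the sum of the atomic measure $(\chi X_N)^h$ and a measure on $U$ with density
\[
\frac n{|U|}-N(\chi g_N)^h-O(b_N)\ge N(m-\sup g-o(1)).
\]
Thus $\omega\ge0$ for large $N$, whatever the value of $h$.

Let $Z$ be the translate by $h$ of the part of $X_N$ lying in $U'$. Then $\omega-Z\ge0$. Testing $v_N$ against functions in $C_c^\infty(U')$ shows that $\liminf\#Z/N\ge\int_{U'}g\,\dd x$. Hence $\omega-Z$ has integer mass at most $(\kappa+o(1))N|U|$. Conditionally on $h$, apply Lemma~\ref{lem2.1} to $\omega-Z$, and add the resulting points to $Z$. We obtain a random distribution $Y$ of $n$ points in $U$, with $\Ee(Y\mid h)=\omega$ and
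\[
\Ee E_p(Y-\omega)\le C|U|^{\alpha/d}\big((\kappa+o(1))N|U|\big)^{1-\alpha/d}=Cb_N^2(\kappa+o(1))^{1-\alpha/d}|U|.
\]
As $\Ee(Y-\omega\mid h)=0$, the cross term vanishes in the decomposition
\[
\EEE_p(Y)=\Ee E_p(Y-\omega)+\Ee E_p(\sigma_N^h-\varphi*\sigma_N).
\]
By \eqref{eq2.5}, the last term equals $\int|\widehat\sigma_N|^2(1-|\widehat\varphi|^2)\Psi\,\dd\eta$, which is at most $E_p(\sigma_N)$. On the other hand, the mean of $Y$ is uniform on $U$, so Lemma~\ref{lem2.2}(ii) gives $\EEE_p(Y)\ge b_N^2A(p)m^{1-\alpha/d}|U|$. Combining these bounds with \eqref{eq4.3}, we obtain \eqref{eq4.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4.1}]
We may assume that the lower limit is finite and is a limit. Write
\[
\DDD_N-N\mu=N\beta_N+b_Nu_N,
\]
where $\beta_N\in\NNN$ and $u_N\in H_0$ is orthogonal to $\NNN$. The left side of \eqref{eq4.1} is $\lim Q(u_N)$. The $\beta_N$ are bounded, and by Lemma~\ref{lem4.1} so are the $u_N$. Along a subsequence, $\beta_N\to\beta$ uniformly and $u_N\to u$ weakly. The density $g=V^{-1}+\beta$ is the limit of $\DDD_N/N$, so $g\in\GGG$.

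Choose smooth $\widetilde u_N\in H_0$ converging to $u$ in $H^{-s}$, slowly enough that $b_N\sup|\widetilde u_N|=o(N)$. Put $v_N=u_N-\widetilde u_N$ and $g_N=V^{-1}+\beta_N+b_N\widetilde u_N/N$. Then
\[
\DDD_N=Ng_N\,\dd x+b_Nv_N,\quad g_N\to g\text{ uniformly},\quad v_N\to0\text{ weakly}.
\]
Moreover, $Q(u_N)=Q(v_N)+Q(u)+o(1)\ge Q(v_N)+o(1)$.

Fix a finite family of charts as in Remark~\ref{rmk3.1}, each extending beyond the closure of its domain, and let $0<\eps<1/2$. Choose finitely many disjoint open coordinate cubes $U_j$, with centres $x_j$, covering all but $\eps$ of the volume of $\MMM$. We take them so small that $g$ oscillates by at most $\eps$ on $U_j$ and
\[
(1-\eps)\Psi_{x_j}\le\Psi_x\le(1+\eps)\Psi_{x_j},\quad x\in U_j.
\]
Choose $\chi_j\in C_c^\infty(U_j)$, $0\le\chi_j\le1$, equal to $1$ on an open set of volume at least $(1-\eps)|U_j|$. Let $\vartheta(\eta)\ge0$ be smooth and even, equal to $0$ near the origin and to $1$ for $\Vert\eta\Vert\ge1$. Put $\BBB=\sum_j\chi_j\,(\vartheta\Psi_{x_j})(D)\,\chi_j$, where the middle factor is a Fourier multiplier in the chart containing $U_j$.

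The operator $\AAA-(1-2\eps)\BBB$ has a strictly positive principal symbol. Since $v_N\to0$ weakly, G\aa rding's inequality and the compactness of $\CCC$ give
\[
Q(v_N)\ge(1-2\eps)\sum_j\int_{\Vert\eta\Vert\ge1}|\widehat{\chi_jv_N}|^2\,\Psi_{x_j}\,\dd\eta-o(1).
\]
Apply Lemma~\ref{lem4.2} to each term, with $m=\sup_{U_j}g+\eps$ and $\kappa=(2+\sup g)\eps$. By Lemma~\ref{lem2.2}, $A(p_{x_j})\ge A(p_x)/(1+\eps)$ on $U_j$. Therefore
\[
\liminf Q(v_N)\ge\frac{1-2\eps}{1+\eps}\sum_j\int_{U_j}A(p_x)\,g^{1-\alpha/d}\,\dd x-C'\eps^{1-\alpha/d},
\]
with $C'$ independent of $\eps$. Letting $\eps\to0$ proves \eqref{eq4.1}.
\end{proof}

To verify admissibility, we use the standard description of pseudodifferential operators by their kernels; see \cite[Section~7.1]{HW}.

\begin{lemma}\label{lem4.3}
Let $k$ be smooth off the diagonal of $\MMM\times\MMM$. Suppose that, in local coordinates, $k(x,x+tu)=t^\alpha G(x,t,u)$, where $u$ is a unit vector and $G$ is smooth for small $t\ge0$. Then $-k$ is the kernel of a classical pseudodifferential operator of order $-d-\alpha$. If the function $tu\mapsto t^\alpha G(x,0,u)$ has symbol $\Psi_x$, then $\Psi_x$ is the principal symbol of this operator.
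\end{lemma}

\section{Sums of distances and the constants $A_{d,\alpha}$}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
Let $F$ be the embedding of $\MMM$, written in a chart. Then
\[
\tau(x,x+tu)=t\,\bigg\Vert\int_0^1F'(x+t'tu)u\,\dd t'\bigg\Vert.
\]
By Lemma~\ref{lem4.3}, $-\tau^\alpha$ is the kernel of a classical pseudodifferential operator, and $p_x(v)$ is the $\alpha$-th power of the Riemannian length of $v$. Formula \eqref{eq2.5}, applied in the ambient space, shows that $Q=E_{\tau^\alpha}$ is positive on non-zero measures of mass zero. By density, $Q\ge0$ on $H_0$. Thus the operator is admissible, and Lemma~\ref{lem4.1} gives $\NNN=\{0\}$. Theorems~\ref{thm3.1} and~\ref{thm4.1} now yield
\begin{equation}
\inf_{\DDD_N}E_{\tau^\alpha}(\DDD_N-N\mu)=\big(A_{d,\alpha}V^{\alpha/d}+o(1)\big)N^{1-\alpha/d}.
\label{eq5.1}
\end{equation}
So far, homogeneity has not been used. It implies that $\int\tau(x,y)^\alpha\,\dd\mu(y)$ does not depend on $x$. Hence $E_{\tau^\alpha}(\DDD_N-N\mu)=\langle\tau^\alpha\rangle N^2-\tau^\alpha[\DDD_N]$, and \eqref{eq5.1} becomes \eqref{eq1.11}.
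\end{proof}

\begin{lemma}\label{lem5.1}
If $p$ has symbol $\Psi$, then for every lattice $\Gamma\subset\Rr^d$ of covolume one,
\[
A(p)\le\sum_{\eta\in\Gamma\setminus\{0\}}\Psi(\eta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem2.2}(iii) and approximation from above, we may assume that $\Psi$ is smooth and strictly positive. Let $\Lambda$ be the lattice dual to $\Gamma$. On the torus $\Rr^d/\Lambda$, the Fourier multiplier equal to $\Psi(\eta)$ for $\eta\ne0$, and to $0$ for $\eta=0$, is admissible with $\NNN=\{0\}$. For the distribution $m^{-1}\Lambda/\Lambda$ of $N=m^d$ points, we have
\[
Q(\DDD_N-N\mu)=N^2\sum_{\eta\in\Gamma\setminus\{0\}}\Psi(m\eta)=N^{1-\alpha/d}\sum_{\eta\in\Gamma\setminus\{0\}}\Psi(\eta).
\]
It remains to apply Theorem~\ref{thm4.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
\textit{The lower bound.} With $c_\alpha$ as in \eqref{eq2.6}, we have
\[
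\Vert v\Vert^\alpha=c_\alpha\int_0^\infty(1-e^{-\pi t\Vert v\Vert^2})\,t^{-1-\alpha/2}\,\dd t.
\]
Let $Y$ be a cell of $n$ points in $\Pi$, and put $\sigma=Y-\Leb|_\Pi$. Then
\begin{equation}
\begin{gathered}
e(Y,\Vert\cdot\Vert^\alpha)=c_\alpha\int_0^\infty G_Y(t)\,t^{-1-\alpha/2}\,\dd t,\\
G_Y(t)=\frac1n\,\Ee\iint e^{-\pi t\Vert x-y\Vert^2}\,\dd\sigma(x)\,\dd\sigma(y)\ge0.
\end{gathered}
\label{eq5.2}
\end{equation}
We expand $G_Y$ as in \eqref{eq2.3} and, following \cite{BB}, keep only the diagonal terms of the sum over $Y$. This gives $G_Y(t)\ge1-t^{-d/2}$. Integration over $t\ge1$ yields
\[
A_{d,\alpha}\ge\frac{d}{(d+\alpha)\,\pi^{\alpha/2}\,\Gamma(1-\alpha/2)}>0,
\]
which for $\alpha=1$ is the first inequality in \eqref{eq1.10}.

\textit{The upper bound.} Let $\Psi=c_{d,1}\Vert\eta\Vert^{-d-1}$, and let $v_d$ be the volume of the unit ball. Define $R$ by $v_dR^d=2/(d+1)$, and put
\[
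I=\int_{\Vert\eta\Vert>R}\Psi\,\dd\eta=\frac1{\pi^2\gamma_dR}.
\]
Take $b>(1+1/d)I$. Let $F=b/2$ for $\Vert\eta\Vert\le R$ and $F=\Psi$ elsewhere, so that $\int F=I+b/(d+1)<b$. By Siegel's mean value theorem \cite{Si}, the average of $\sum_{\Gamma\setminus\{0\}}F$ over lattices $\Gamma$ of covolume one is $\int F$. Hence this sum is less than $b$ for some $\Gamma$. Such a lattice has no pair of non-zero vectors $\pm\eta$ of length at most $R$, and Lemma~\ref{lem5.1} gives $A_d<b$. Thus $A_d\le(1+1/d)I$. Using $\gamma_d\ge\sqrt{2/(\pi d)}$ and $v_d\le(\pi d)^{-1/2}(2\pi e/d)^{d/2}$, we find
\[
A_d\le\frac{\sqrt e}\pi\Big(1+\frac1d\Big)\Big(\frac{d+1}{2\sqrt{\pi d}}\Big)^{1/d}.
\]
For $d=2,3,4$, the right side is less than $0.61$. For $d\ge5$, the last factor is at most $(d/4)^{1/(2d)}\le e^{1/(8e)}$, and the right side is less than $0.66$.

\textit{The explicit values.} Let $d\in\{2,8,24\}$. Universal optimality \cite{CKMRV,OAI} implies the following. For every periodic configuration $X\subset\Rr^d$ of density one and every $t>0$, the average over $x\in X$ of $\sum_{y\in X}e^{-\pi t\Vert x-y\Vert^2}$ is at least
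\[
\Theta(t)=\sum_{v\in\Lambda_d}e^{-\pi t\Vert v\Vert^2}.
\]
By continuity, this holds also when points are repeated. Fill the $m^d$ translates of $\Pi$ that make up $m\Pi$ with independent copies of a cell $Y$, and extend the configuration periodically. Independent copies interact, in expectation, as Lebesgue measure does. The interaction of a copy with its own periodic images tends to zero as $m\to\infty$. Hence the expected value of the above average tends to $t^{-d/2}+G_Y(t)$, and so $G_Y(t)\ge\Theta(t)-t^{-d/2}$.

Let $\Gamma$ be the dual of $\Lambda_d$. Poisson summation gives
\[
\Theta(t)-t^{-d/2}=t^{-d/2}\sum_{\eta\in\Gamma\setminus\{0\}}e^{-\pi\Vert\eta\Vert^2/t}.
\]
Substituting this into \eqref{eq5.2}, we get $A_{d,\alpha}\ge c_{d,\alpha}\zeta_\Gamma(d+\alpha)$. The reverse inequality is Lemma~\ref{lem5.1}. Finally, $c_{d,\alpha}\zeta_\Gamma(d+\alpha)=-\zeta_{\Lambda_d}(-\alpha)$ by the functional equation of the Epstein zeta function.
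\end{proof}

\section{Discrepancies in geodesic balls}\label{sec6}

We now adopt the setting of Theorem~\ref{thm1.4}, with $\alpha=1$. For a unit tangent vector $e$ at $x$, let $c(e)\ge r_0$ be the distance to the cut point in the direction $e$. It depends continuously on $e$. Let $j(x,e,r)\,\dd r\,\dd e$ be the volume element in polar coordinates at $x$. The function $j$ is bounded, and it is smooth and positive for $0<r<r_0$. In these coordinates, \eqref{eq1.12} reads
\[
p_x(v)=\frac12\int|\langle v,e\rangle|\,\psi_x(e)\,\dd e,\qquad
\psi_x(e)=\frac1V\int_0^{c(e)}w(r)\,j(x,e,r)\,\dd r.
\]
Since $\pi^2|a|=\int_0^\infty(1-\cos2\pi ta)\,t^{-2}\,\dd t$, the seminorm $p_x$ has symbol
\begin{equation}
\Psi_x(te)=\frac{\psi_x(e)+\psi_x(-e)}{4\pi^2t^{d+1}},\quad t>0.
\label{eq6.1}
\end{equation}

\begin{lemma}\label{lem6.1}
The pseudometric $\theta^\Delta$ is Lipschitz, and in any chart it satisfies \eqref{eq3.1} at every point, with $q_x=p_x$.
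\end{lemma}

\begin{proof}
The set $B_r(x)\triangle B_r(y)$ lies in the shell $\{z:|\theta(x,z)-r|\le\theta(x,y)\}$. As $j$ is bounded, we get $\theta^\Delta\le C\Vert w\Vert_1\theta$. Likewise, $p_x(v)\le C\Vert w\Vert_1\Vert v\Vert$. For continuous $w$, relation \eqref{eq3.1} follows from \eqref{eq2.1} by dominated convergence, because $\theta(\cdot,z)$ is smooth near $x$ for almost every $z$. Both $\theta^\Delta$ and $p_x$ are linear in $w$, so the general case follows by approximation in $L^1$.
\end{proof}

Put $R_ru(z)=u(B_r(z))$ and $\KKK_w=V^{-1}\int w(r)R_r^2\,\dd r$. The operators $R_r$ are symmetric, so the quadratic form of $\KKK_w$ is the left side of \eqref{eq2.2}.

\begin{lemma}\label{lem6.2}
Let $w\ge0$ be a non-zero integrable function with compact support in $(0,r_0)$. Then $\KKK_w$ is admissible, with principal symbol \eqref{eq6.1}.
\end{lemma}

\begin{proof}
The symbol \eqref{eq6.1} is smooth and strictly positive, and the form is non-negative. It remains to find the decomposition $\KKK_w=\AAA+\CCC$.

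\textit{Smooth densities.} Suppose first that $w\in C_c^\infty(0,r_0)$. With $a=\theta(x,z)$ and $b=\theta(y,z)$, the kernel of $\KKK_w$ is $\int W(\max\{a,b\})\,\dd\mu(z)$. We have
\[
W(\max\{a,b\})=\frac{W(a)+W(b)}2-\frac{|a-b|}2\,\overline w(a,b),\quad
\overline w(a,b)=\int_0^1w(a+t(b-a))\,\dd t.
\]
Take $\vartheta\in C_c^\infty((0,r_0)^2)$ equal to $1$ near $\{(a,a):a\in\supp w\}$. The function
\[
\Omega(a,b)=W(\max\{a,b\})+\tfrac12|a-b|\,(\vartheta\overline w)(a,b)
\]
is smooth. It does not depend on $a$ near points where $a=0$ or $a\ge r_0$, and the same holds for $b$. Since $\theta$ is smooth where $0<\theta<r_0$, the function $\Omega(\theta(x,z),\theta(y,z))$ is smooth on $\MMM^3$. Up to a smooth function, the kernel of $\KKK_w$ is therefore $-k$, where
\[
k(x,y)=\frac12\int_\MMM|\theta(x,z)-\theta(y,z)|\,(\vartheta\overline w)(\theta(x,z),\theta(y,z))\,\dd\mu(z).
\]

Let $\Phi$ and $F$ be smooth functions of $z$ and of some parameters, and suppose that $\dd_z\Phi\ne0$ on $\{\Phi=0\}\cap\supp F$. Then $\int|\Phi|F\,\dd\mu(z)$ is smooth in the parameters, as one sees by taking $\Phi$ as a local coordinate. We use this twice.

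For $x\ne y$, take $\Phi=\theta(x,z)-\theta(y,z)$. If $\Phi=0$ and $\dd_z\Phi=0$, then the minimizing geodesics from $z$ to $x$ and to $y$ have the same length and the same initial direction, which is impossible. Hence $k$ is smooth off the diagonal.

Near the diagonal, take $\Phi=t^{-1}(\theta(x+tu,z)-\theta(x,z))$, which is smooth up to $t=0$. For $t=0$ and $z=\exp_x(re)$, it equals $-\langle u,e\rangle$, and its derivative in $e$ is non-zero where it vanishes. Hence $k(x,x+tu)=tG(x,t,u)$ with $G$ smooth, and $G(x,0,u)=p_x(u)$. By Lemma~\ref{lem4.3}, $\KKK_w$ is a classical pseudodifferential operator with principal symbol \eqref{eq6.1}.

\textit{Integrable densities.} Fix a compact interval $J\subset(0,r_0)$ containing $\supp w$ in its interior. For $r\in J$, the kernel of $R_r$ is conormal to the hypersurface $\{\theta=r\}$. Thus $R_r$ is a Fourier integral operator of order $-(d+1)/2$, associated with the graphs of the geodesic flow at the times $\pm r$. Such operators are bounded from $H^t$ to $H^{t+(d+1)/2}$ \cite[Section~25.3]{Ho}, and the bound is uniform in $r\in J$. Therefore
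\[
\Vert\KKK_w\Vert_{H^t\to H^{t+d+1}}\le C_{t,J}\Vert w\Vert_1.
\]
Let $\AAA_w$ be obtained from \eqref{eq6.1} by a fixed linear quantization. It satisfies the same bound, since every derivative of $\psi_x(e)$ is $O(\Vert w\Vert_1)$. For smooth $w$, the operator $\KKK_w-\AAA_w$ has order at most $-d-2$, and so is compact from $H^t$ to $H^{t+d+1}$. Norm limits of compact operators are compact, so the same is true for integrable $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.4}]
(i) For $g\in\GGG(\xi)$, formula \eqref{eq2.2} gives $\lambda[\xi,\DDD_N]=E_{\theta^\Delta}(\DDD_N-Ng\,\dd x)$. The bound follows from Theorem~\ref{thm3.1}, Remark~\ref{rmk3.1} and Lemma~\ref{lem6.1}.

(ii) Let $w_m$ be the restriction of $w$ to $[1/m,r_0-1/m]$. For large $m$, Lemma~\ref{lem6.2} applies to $w_m$. The corresponding spaces $\NNN_m$ are finite-dimensional and decreasing, so they stabilize. The set $\GGG$ of Theorem~\ref{thm4.1} for $w_m$ then coincides with $\GGG(\xi)$. On unit vectors, the symbols for $w_m$ converge uniformly to the strictly positive symbol \eqref{eq6.1} for $w$. Replacing $w$ by $w_m$ can only decrease the discrepancy. Hence Theorem~\ref{thm4.1} and Lemma~\ref{lem2.2} give, on letting $m\to\infty$,
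\[
\liminf N^{1/d-1}\lambda_N(\xi)\ge C(\xi).
\]
Since $A_d>0$, Lemma~\ref{lem2.2} also shows that $A(p_x)$ is bounded below by a positive constant. As $\GGG(\xi)$ is compact, $C(\xi)>0$.

Let $g\in\GGG(\xi)$ and $u=g-V^{-1}$. By continuity, $R_ru=0$ for all $r\in\supp\xi$. If $0\in\supp\xi$, we let $r\to0$ and obtain $u=0$. Suppose instead that $\MMM$ is real-analytic, and let $\phi$ be an eigenfunction of the Laplacian. Then $\phi$ is analytic, and polar coordinates show that $\langle u,R_r\phi\rangle$ is analytic in $r\in(0,r_0)$. It vanishes on a set of positive measure, and hence identically. Dividing by $r^d$ and letting $r\to0$, we get $\langle u,\phi\rangle=0$. Thus again $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1.1}]
(i) Apply Theorem~\ref{thm1.4}(i) to $\xi$, and Theorem~\ref{thm1.4}(ii) to the restriction of $\xi$ to $[0,r_0]$.

(ii) A symmetric space is homogeneous and satisfies $c(-e)=c(e)$. So at every point $x$ there is a unit vector $e$ with $c(e)=c(-e)=r_0$, and $\Psi_x$ vanishes on the line spanned by $e$. Complete $e$ to an orthonormal basis $e,e_1,\dots,e_{d-1}$. For $\ell\ge1$, apply Lemma~\ref{lem5.1} to the lattice generated by $\ell^{1-d}e,\ell e_1,\dots,\ell e_{d-1}$. This gives
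\[
A(p_x)\le C\sum_{m\in\Zz^{d-1}\setminus\{0\}}\ \sum_{n\in\Zz}\big(\ell^2\Vert m\Vert^2+\ell^{2-2d}n^2\big)^{-(d+1)/2}
\le\frac{C'}\ell\sum_{m\in\Zz^{d-1}\setminus\{0\}}\Vert m\Vert^{-d}.
\]
The last series converges. Letting $\ell\to\infty$, we get $A(p_x)=0$, and so $C(\xi)=0$.

(iii) A two-point homogeneous space is real-analytic, and its injectivity radius equals its diameter. By isotropy, $p_x(v)=\frac12\gamma_d\Vert v\Vert\int w(\theta(x,z))\,\dd\mu(z)$. Now \eqref{eq1.15} follows from Theorem~\ref{thm1.4}(ii).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm1.1}]
Take $\MMM=S^d$ with the geodesic metric $\theta$, the chordal metric $\rho=\tau$, and $w=1$ on $[0,\pi]$. Then $c_0=c_0(\xi)=1$. By \eqref{eq1.11} and \eqref{eq1.15}, the left sides of \eqref{eq1.8} and \eqref{eq1.9} equal $A_{d,\alpha}V^{\alpha/d}$ and $\frac12\gamma_dA_dV^{1/d}$.

In Remark~\ref{rmk3.1}, we can use charts with distortion at most $1+\eps$. The resulting parametrization has $\Lip(f)\le1+\eps$ and $g=V^{-1}$, so that $L_\alpha\le(1+\eps)^\alpha V^{\alpha/d}$. Shrinking $\OOO$ into the unit cube does not change $L_\alpha$. Since $\eps$ is arbitrary, neither constant can be lowered.
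\end{proof}

\begin{remark}\label{rmk6.1}
The constant in \eqref{eq1.8} remains best possible if $L_\alpha$ is replaced by $\Lip(f)^\alpha$, as in \eqref{eq1.6}. To see this, apply Theorem~\ref{thm1.3} to the flat torus $\Rr^d/\Zz^d$, embedded in $\Rr^{2d}$ as a product of circles of length one.
\end{remark}

\section{A rectifiable space without exact asymptotics}\label{sec7}

One might hope that the upper limit in \eqref{eq1.8} is always a limit. This is false, even when $\delta_N(\rho)\ge0$ for all $N$.

\begin{theorem}\label{thm7.1}
For every $d\ge2$, there are a $d$-rectifiable space and a metric $\rho$ satisfying \eqref{eq1.4} such that
\[
0=\liminf_{N\to\infty}N^{1/d-1}\delta_N(\rho)<\limsup_{N\to\infty}N^{1/d-1}\delta_N(\rho).
\]
\end{theorem}

\begin{proof}
Let $\Tt^d=\Rr^d/\Zz^d$ and $\MMM=\Tt^d\times\{1,2\}$. We give $\MMM$ the uniform measure and the sum of the metrics of its two factors. Put $n_j=2^{j^2}$ and $a=\sum_{j\ge1}a_j$, where the $a_j$ are independent and $a_j$ is uniform on $\{0,1/n_j\}^d$. Let $B\subset\Tt^d$ be an independent random ball, with uniform centre and with radius uniform in $(0,1/2)$. Put
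\[
S=(B\times\{1\})\cup\big((\Tt^d\setminus(B+a))\times\{2\}\big).
\]
Let $\rho(x,y)$ be the probability that $S$ contains exactly one of the points $x$ and $y$. This is a metric satisfying \eqref{eq1.4}. It is invariant under simultaneous translations of the two tori and is the same on each of them, so $\int\rho(x,y)\,\dd\mu(y)$ is constant.

Let $\sigma_1$ and $\sigma_2$ be the restrictions of $\sigma=\DDD_N-N\mu$ to the two tori. Then
\[
\langle\rho\rangle N^2-\rho[\DDD_N]=E_\rho(\sigma)=2\,\Ee\,\sigma(S)^2\ge0.
\]
Parseval's identity, applied to the centre of $B$, gives
\begin{equation}
\Ee\,\sigma(S)^2=Z+\sum_{\eta\in\Zz^d\setminus\{0\}}m(\eta)\,\Ee\big|\widehat\sigma_1(\eta)-e^{2\pi i\eta\cdot a}\widehat\sigma_2(\eta)\big|^2.
\label{eq7.1}
\end{equation}
Here $Z\ge0$ is the contribution of $\eta=0$, which vanishes if each torus contains $N/2$ points. The weight $m(\eta)$ is the mean square of the Fourier coefficient of the ball. The usual asymptotics of Bessel functions give $m(\eta)\asymp\Vert\eta\Vert^{-d-1}$.

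First let $N=2n_j^d$, and place the grid $n_j^{-1}\Zz^d/\Zz^d$ in both tori. Then \eqref{eq7.1} is at most
\[
Cn_j^{d-1}\sum_{\eta\in\Zz^d\setminus\{0\}}\Vert\eta\Vert^{-d-1}\,\Ee\big|1-e^{2\pi i\eta\cdot n_ja}\big|^2.
\]
The distance from $n_ja$ to $\Zz^d$ is $O(n_j/n_{j+1})$, which tends to zero. By dominated convergence, $\delta_N(\rho)=o(N^{1-1/d})$ along this sequence.

Now let $R=n_j/2$ and $N=R^d/2$, with $j\ge2$, and let $\DDD_N$ be arbitrary. For $0<\Vert\eta\Vert_\infty<R$, we have
\[
|\Ee\,e^{2\pi i\eta\cdot a}|\le\prod_{i=1}^d|\cos(\pi\eta_i/n_j)|\le1-c\Vert\eta\Vert^2R^{-2}.
\]
The corresponding term of \eqref{eq7.1} is therefore at least $c'R^{-d-1}(|\widehat\sigma_1(\eta)|^2+|\widehat\sigma_2(\eta)|^2)$. The Fej\'er kernel of order $R$ on $\Tt^d$ is non-negative and equals $R^d$ at the origin. As in the Cassels--Montgomery argument \cite{Mo}, this gives
\[
\sum_{0<\Vert\eta\Vert_\infty<R}\big(|\widehat\sigma_1(\eta)|^2+|\widehat\sigma_2(\eta)|^2\big)\ge NR^d-N^2=N^2.
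\]
Hence $\delta_N(\rho)\ge c'R^{-d-1}N^2\ge c''N^{1-1/d}$ along the second sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
J.R. Alexander.
On the sum of distances between $n$ points on a sphere.
\textit{Acta Math. Hungar.}, 23 (1972), 443--448.

\bibitem{Be}
J. Beck.
Sums of distances between points on a sphere -- an application of the theory of irregularities of distribution to discrete geometry.
\textit{Mathematika}, 31 (1984), 33--41.

\bibitem{BGHM}
C. Beltr\'an, C. Giannitsi, D.P. Hardin and R.W. Matzke.
Asymptotics for Riesz and logarithmic energy on compact submanifolds.
\textit{Preprint} (2026), arXiv:2612.00172.

\bibitem{BB}
D. Bilyk and J.S. Brauchart.
On the lower bounds for the spherical cap discrepancy.
\textit{Preprint} (2025), arXiv:2502.15984.

\bibitem{BCCGT}
L. Brandolini, W.W.L. Chen, L. Colzani, G. Gigante and G. Travaglini.
Discrepancy and numerical integration on metric measure spaces.
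\textit{J. Geom. Anal.}, 29 (2019), 328--369.

\bibitem{Br}
J.S. Brauchart.
Optimal discrete Riesz energy and discrepancy.
\textit{Unif. Distrib. Theory}, 6 (2011), 207--220.

\bibitem{BHS}
J.S. Brauchart, D.P. Hardin and E.B. Saff.
The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere.
\textit{Contemp. Math.}, 578 (2012), 31--61.

\bibitem{Ch}
J. Chevallier.
Uniform decomposition of probability measures: quantization, clustering and rate of convergence.
\textit{J. Appl. Probab.}, 55 (2018), 1037--1045.

\bibitem{CKMRV}
H. Cohn, A. Kumar, S.D. Miller, D. Radchenko and M. Viazovska.
Universal optimality of the $E_8$ and Leech lattices and interpolation formulas.
\textit{Ann. of Math.}, 196 (2022), 983--1082.

\bibitem{CFFM}
F. Colasanto, M. Focardi, M. Fornasier and F. Mattesini.
Sharp rates of MMD empirical estimation with power kernels.
\textit{Preprint} (2026), arXiv:2605.18497.

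\bibitem{CP}
C. Cotar and M. Petrache.
Equality of the jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials.
\textit{Preprint} (2019), arXiv:1707.07664.

\bibitem{GL}
S. Graf and H. Luschgy.
\textit{Foundations of Quantization for Probability Distributions} (Lecture Notes in Mathematics 1730, Springer, 2000).

\bibitem{Ho}
L. H\"ormander.
\textit{The Analysis of Linear Partial Differential Operators}, III and IV (Springer, 1985).

\bibitem{HW}
G.C. Hsiao and W.L. Wendland.
\textit{Boundary Integral Equations} (Springer, 2008).

\bibitem{Ki}
B. Kirchheim.
Rectifiable metric spaces: local structure and regularity of the Hausdorff measure.
\textit{Proc. Amer. Math. Soc.}, 121 (1994), 113--123.

\bibitem{LLS}
M. Lewin, E.H. Lieb and R. Seiringer.
Floating Wigner crystal with no boundary charge fluctuations.
\textit{Phys. Rev. B}, 100 (2019), 035127.

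\bibitem{Mo}
H.L. Montgomery.
\textit{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis} (American Mathematical Society, 1994).

\bibitem{OAI}
OpenAI.
Universal optimality of the triangular lattice.
\textit{Preprint} (2026), available at github.com/openai/math.

\bibitem{PS}
M. Petrache and S. Serfaty.
Next order asymptotics and renormalized energy for Riesz interactions.
\textit{J. Inst. Math. Jussieu}, 16 (2017), 501--569.

\bibitem{Si}
C.L. Siegel.
A mean value theorem in geometry of numbers.
\textit{Ann. of Math.}, 46 (1945), 340--347.

\bibitem{Sk1}
M.M. Skriganov.
Point distributions in compact metric spaces, II.
arXiv:1701.04007; journal version in \textit{Mathematika}, 63 (2017), 1152--1171.

\bibitem{Sk2}
M.M. Skriganov.
Point distributions in two-point homogeneous spaces.
\textit{Mathematika}, 65 (2019), 557--587.

\bibitem{Sk3}
M.M. Skriganov.
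Bounds for $L_p$-discrepancies of point distributions in compact metric measure spaces.
\textit{Constr. Approx.}, 51 (2020), 413--425.

\bibitem{St}
K.B. Stolarsky.
Sums of distances between points on a sphere, II.
\textit{Proc. Amer. Math. Soc.}, 41 (1973), 575--582.

\bibitem{Wa}
G. Wagner.
On means of distances on the surface of a sphere, I and II.
\textit{Pacific J. Math.}, 144 (1990), 389--398, and 154 (1992), 381--396.

\end{thebibliography}
\end{document}
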